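# The zeta function of a rank-metric code: a proof by counting solutions of XA = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanco-Chacón, Byrne, Duursma and Sheekey proved that the zeta function of a rank-metric code generates its weight enumerator, and that the zeta polynomial expands this enumerator in MRD weight enumerators. We prove their theorem by counting the pairs $(X,A)$ with $X$ a codeword and $XA=0$. The proof is self-contained. It uses no inversion formula and no $q$-identity, and no Gaussian coefficient appears in it.

## 1. The theorem

Let $\mathbb F=\mathbb F_q$, let $1\le n\le m$, and put $Q=q^m$. A *code* is a nonzero subspace $C\le\mathbb F^{m\times n}$. Its minimum distance $d$ is the least rank of a nonzero codeword. Its weight enumerator is
$$W_C(x,y)=\sum_{X\in C}x^{\,n-\operatorname{rk}X}\,y^{\operatorname{rk}X}.$$
The dual $C^\perp$ is taken with respect to $\operatorname{Tr}(XY^t)$. Its minimum distance is $d^\perp$, with $d^\perp=n+1$ if $C^\perp=0$.

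For $U\le\mathbb F^n$ let $C_U=\{X\in C: U\le\ker X\}$. The *normalized binomial moments* are
$$
b_{n-d-j}=\begin{cases}\text{the average of } |C_U|-1 \text{ over all } U \text{ of dimension } j, & 0\le j\le n,\\ |C|\,Q^{-j}-1, & j<0,\\ 0,& j>n.\end{cases}
$$
The kernel of a nonzero codeword has dimension at most $n-d$, so $b_u=0$ for all $u<0$. The *zeta function* and the *zeta polynomial* are
$$Z_C(T)=\frac1{Q-1}\sum_{u\ge0}b_uT^u,\qquad P_C(T)=(1-T)(1-QT)\,Z_C(T)=\sum_{i\ge0}p_iT^i .$$
That $P_C$ is a polynomial is proved below.

A code is *MRD* if $|C|=Q^{n-d+1}$. For $1\le r\le n$ let $M_r$ be the weight enumerator of an MRD code of minimum distance $r$. Such codes exist (the construction is recalled in §4.1), and the proof shows that the choice of code is immaterial. For $r>n$ put $M_r=x^n$. Following [1, Definition 4.4], put
$$\phi_{n-r}=\frac{M_r-(Q+1)M_{r+1}+Q\,M_{r+2}}{Q-1}\quad(1\le r\le n),\qquad \Phi(T)=\sum_{j=0}^{n-1}\phi_jT^j .$$
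In [1], $\Phi$ is called $\phi_n(T)$ and also has a term in $T^n$. That term cannot affect the statement, since $d\ge1$. We write $[T^k]F$ for the coefficient of $T^k$ in $F$.

**Theorem** ([1, Theorem 4.7]).

**(a)** *For every code $C$,*
$$[T^{n-d}]\;Z_C(T)\,\Phi(T)=\frac{W_C(x,y)-x^n}{Q-1}.$$

**(b)** *If $d^\perp\ge2$, then $P_C$ is the unique polynomial of degree at most $n-d$ whose coefficients satisfy*
$$W_C=\sum_{i=0}^{n-d}p_i\,M_{d+i}.$$

The condition $d^\perp\ge 2$ is a standing assumption of [1]. Our proof also covers $d^\perp=1$, where (b) holds with $n-d+1$ in place of $n-d$.

## 2. Earlier proofs, and what is new

The theorem is the rank-metric analogue of a theorem of Duursma [5] for the Hamming metric.

**The original proof** [1] applies Möbius inversion on the subspace lattice (Lemma 4.1). It re-sums the result with identities between Gaussian coefficients (Proposition 4.2). A further cancellation identifies the resulting alternating sums with the $\phi_j$ (Lemma 4.6).

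**The simplest earlier proof I know** goes through a result of Byrne, Cotardo and Ravagnani [2, Theorem 3.11], which also covers generalized weights. They expand the weight enumerator in the $q$-Bernstein polynomials
$$\mathcal B_{n,u}={n\brack u}y^u\prod_{i=0}^{n-u-1}(x-q^iy).$$
Their argument has three ingredients.

1. The inversion formula $x^{n-t}y^t={n\brack t}^{-1}\sum_{u\ge t}{u\brack t}\mathcal B_{n,u}$, which they quote.
2. A double count, which writes the $u$-th binomial moment as $\sum_w{n-w\brack u-w}A_w$ in terms of the weight distribution $(A_w)$.
3. The identity ${a\brack b}{b\brack c}={a\brack c}{a-c\brack a-b}$, which matches the first two after an interchange of sums.

Cotardo [3] uses the same inversion formula for tensor codes. Shiromoto's Greene-type identity [11] is another form of this expansion. Imamura, Kawabuchi and Shiromoto [8] extend it to higher weights.

**What is new** is the proof. It rests on the observation that
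$$\phi_j(q^s,1)\ \text{ is the number of } n\times s\text{ matrices of rank } j .$$
At these points, the two sides of (a), multiplied by $Q-1$, count the same set. So one double count replaces all three ingredients above, and we never need to know how many matrices have rank $j$. Parts (a) and (b) then follow from two substitutions in a single formula. The $q$-Bernstein expansion and the MRD weight distribution come out as consequences (§4.2). To my knowledge this proof has not appeared before.

**Borrowed ideas.** Proving a polynomial identity by counting linear maps at $x=q^s$ is the method of Goldman and Rota [7]. For $s=1$, the pair count is the standard way to find the average size of a kernel; see Rossmann [10]. The lemma below is standard, and its first case is a special case of [9, Lemma 28]. The convolution and telescoping used for (b) follow [1, Lemma 4.5]. None of these results is assumed.

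## 3. The proof

**Lemma.** *Let $U\le \mathbb F^n$ have dimension $j$. If $j<d^\perp$, or if $C$ is MRD and $j\le n-d+1$, then $|C_U|=|C|\,Q^{-j}$.*

*Proof.* Let the columns of $B\in\mathbb F^{n\times j}$ be a basis of $U$. Then $C_U$ is the kernel of the map $C\to\mathbb F^{m\times j}$, $X\mapsto XB$. It suffices to show that this map is onto.

If it is not onto, some $Y\neq0$ has $\operatorname{Tr}(XBY^t)=0$ for all $X\in C$. Then $YB^t$ is a nonzero word of $C^\perp$ of rank at most $j$, so $j\ge d^\perp$. This settles the first case.

If $C$ is MRD and $j=n-d+1$, the map is an injection between sets of equal size, hence onto. For smaller $j$, extend $B$ to $n-d+1$ independent columns and then discard the extra columns of $XB$. ∎

**Proof of the Theorem.** A homogeneous polynomial in $x,y$ is determined by its values at the points $(q^s,1)$, $s=1,2,\dots$. So in Steps 1 and 2 we fix $s$ and evaluate all such polynomials at $(x,y)=(q^s,1)$. Put
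$$R(T)=\sum_{A\in\mathbb F^{n\times s}}T^{\operatorname{rk}A}.$$

**Step 1: the count.** Count the pairs $(X,A)$ with $X\in C\setminus\{0\}$, $A\in\mathbb F^{n\times s}$ and $XA=0$.

Given $X$, each column of $A$ is an arbitrary vector of $\ker X$. This gives $|\ker X|^s=x^{n-\operatorname{rk}X}$ choices, so the total is $W_C-x^n$.

Given $A$ with column space $U$, there are $|C_U|-1$ choices of $X$. All subspaces of a given dimension occur equally often as the column space of $A$, because $GL_n(\mathbb F)$ permutes them transitively. So in the sum over $A$ we may replace $|C_U|-1$ by its average $b_{n-d-\operatorname{rk}A}$. Hence
$$W_C-x^n=\sum_A b_{n-d-\operatorname{rk}A}=(Q-1)\,[T^{n-d}]\,Z_C(T)R(T).\tag{1}$$

**Step 2: comparison with MRD codes.** By the Lemma and the definition of $b_u$, an MRD code has $b_u=Q^{u+1}-1$ for all $u\ge0$. Its zeta function is therefore
$$\sum_{u\ge0}(1+Q+\dots+Q^u)\,T^u=\frac1{(1-T)(1-QT)}.$$
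So (1) gives
$$M_r-x^n=(Q-1)\,[T^{n-r}]\,\frac{R(T)}{(1-T)(1-QT)}$$
for $1\le r\le n$. This also holds for $r>n$, where both sides vanish. By linearity, for every power series $F=\sum_{i\ge0} f_iT^i$ and every $r\ge1$,
$$\sum_{i\ge0}f_i\,(M_{r+i}-x^n)=(Q-1)\,[T^{n-r}]\,\frac{F(T)\,R(T)}{(1-T)(1-QT)}.\tag{2}$$

First take $F=(1-T)(1-QT)=1-(Q+1)T+QT^2$. The terms $x^n$ cancel, and (2) says that $\phi_{n-r}=[T^{n-r}]R$ for $1\le r\le n$. That is,
$$\Phi\equiv R\pmod{T^n}.\tag{3}$$
Since $n-d<n$, we may replace $R$ by $\Phi$ in (1). This proves (a).

Next take $F=P_C$ and $r=d$. The right sides of (1) and (2) then coincide, so
$$W_C-x^n=\sum_{i\ge0}p_i\,(M_{d+i}-x^n).\tag{4}$$
As $s$ was arbitrary, (4) is an identity of polynomials.

**Step 3: degree and uniqueness.** Put $g=n+2-d-d^\perp$. By the Lemma and the definition of $b_u$, we have $b_u=|C|\,Q^{u+d-n}-1$ for all $u\ge g-1$. So for every $u\ge g$,
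$$p_0+\dots+p_u=[T^u]\,(1-QT)Z_C(T)=\frac{b_u-Qb_{u-1}}{Q-1}=1 .$$
Thus $P_C$ is a polynomial of degree at most $g$, and $P_C(1)=1$. The terms $x^n$ in (4) therefore cancel, leaving
$$W_C=\sum_{i=0}^{g}p_iM_{d+i}.$$
Here $g\le n-d$ if $d^\perp\ge2$, and $g=n-d+1$ if $d^\perp=1$.

Finally, for $1\le r\le n$ the monomial $x^{n-r}y^r$ occurs in $M_r$ and in no later $M_{r'}$. So $M_d,\dots,M_{n+1}$ are linearly independent, and the coefficients are unique. This proves (b). ∎

*Remark on conventions.* In [1], $b_u$ is given by the closed formula for all $u\ge g-1$, and $P_C$ is truncated at degree $g$. Step 3 shows that these conventions agree with those of §1.

## 4. Complements

### 4.1. Existence of MRD codes

The statement of the Theorem presupposes that MRD codes exist. For completeness, here is the construction of Delsarte [4] and Gabidulin [6].

Identify $\mathbb F^m$ with the field $\mathbb F_Q$, and $\mathbb F^n$ with a subspace of it. For $1\le r\le n$, consider the $\mathbb F$-linear maps
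$$z\mapsto\sum_{i=0}^{n-r}a_iz^{q^i},\qquad a_i\in\mathbb F_Q .$$
A nonzero polynomial of this form has at most $q^{n-r}$ roots, so it gives a matrix of rank at least $r$. We obtain a code with $Q^{n-r+1}$ words. Rank $r$ occurs, since the code is too large for restriction to an $(n-r)$-dimensional subspace to be injective.

### 4.2. The explicit formulas

The Theorem needs no formula for $\phi_j$, but (3) supplies one. Let $B$ be a basis matrix of a $j$-dimensional space $U$. The $n\times s$ matrices with column space $U$ are the products $BE$, where $E\in\mathbb F^{j\times s}$ has independent rows. There are $\prod_{i<j}(q^s-q^i)$ such $E$, and there are ${n\brack j}$ spaces $U$. Hence
$$\phi_j={n\brack j}\,y^{n-j}\prod_{i=0}^{j-1}(x-q^iy)=\mathcal B_{n,n-j}.$$
Part (a) now reads
$$W_C=x^n+\sum_{i=d}^n b_{i-d}\,\mathcal B_{n,i},$$
which is the $q$-Bernstein expansion.

To obtain the alternating sums displayed in [1], multiply out using Gauss's formula
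$$\prod_{i<j}(x-q^iy)=\sum_l(-1)^lq^{\binom l2}{j\brack l}x^{j-l}y^l .$$
The number of codewords of rank $t\ge1$ is then
$$\sum_{i=d}^t(-1)^{t-i}q^{\binom{t-i}2}{n\brack i}{n-i\brack t-i}b_{i-d}={n\brack t}\sum_{i=d}^t(-1)^{t-i}q^{\binom{t-i}2}{t\brack i}b_{i-d}.$$
With $b_u=Q^{u+1}-1$ this is Delsarte's MRD weight distribution [4]. In particular, our $M_r$ is exactly the polynomial $M_{n,r}$ written out in [1].

### 4.3. Generalized weights

The shorter argument loses none of the generality of [2, Theorem 3.11], because Step 1 uses only the list of kernels. Let $(K_\alpha)$ be any finite family of subspaces of $\mathbb F^n$. Let $a_j$ be the average number of members containing a $j$-dimensional subspace. Count the pairs $(\alpha,A)$ in which the columns of $A$ lie in $K_\alpha$. With the count of rank-$j$ matrices from §4.2, this gives
$$\sum_\alpha x^{\dim K_\alpha}\,y^{\,n-\dim K_\alpha}=\sum_{j=0}^n a_j\,\mathcal B_{n,n-j}.$$
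Taking the $K_\alpha$ to be the common kernels of the $i$-dimensional subcodes of $C$ gives the expansion of the $i$-th generalized weight enumerator. For $m=n$, the convention of [2] is obtained by averaging the identities for $C$ and its transpose.
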